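\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\Id{\mathrm{Id}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}

\begin{document}

\title[The time changes of Feller's Brownian motions]{Extensions of quasidiffusions are time-changed Feller's Brownian motions unless they enter from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Li proved that a birth-death process with a regular boundary is a time change of a Feller's Brownian motion, and matched the boundary parameters of the two processes. We determine how far this correspondence extends. Take a Feller's Brownian motion on $[0,\infty)$ with parameters $(p_1,p_2,p_3,p_4)$, and integrate its local times against an arbitrary Radon measure $m$ on $(0,\infty)$. The resulting clock is finite if and only if
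\[
\int_{(0,1]}(y+h(y))\,m(\dd y)<\infty,\qquad h(y)=2p_2+2\int (x\wedge y)\,p_4(\dd x),
\]
and in that case we compute the resolvent of the time-changed process. Conversely, on any finite union of intervals, a Markov extension of a minimal quasidiffusion is a time-changed Feller's Brownian motion if and only if it does not enter from infinity. Hence every birth-death process on $\bN$ is such a time change, whatever its boundary type and with or without sojourn at $\infty$. On $\bZ$ the same holds except when one end is accessible and the other is an entrance, and in that case it is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Brownian particle that reaches the end of a half-line can be continued in many Markovian ways. Feller \cite{F52} described them by the boundary condition
\begin{equation}\label{eq:bc}
p_1f(0)-p_2f'(0)+\frac{p_3}{2}f''(0)+\int_{(0,\infty)}(f(0)-f(x))\,p_4(\dd x)=0,
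\end{equation}
and It\^o and McKean \cite{IM63} built their paths. These processes are the \emph{Feller's Brownian motions}. The constants $p_1,p_2,p_3$ govern killing, reflection and sojourn at $0$, and the measure $p_4$ governs jumps from $0$. A birth-death chain that reaches $\infty$ in finite time poses the same problem. Its continuations were classified by Feller \cite{F59}, Wang and Yang (see \cite{WY92}), and they are indexed by a killing constant $\gamma$, a reflecting constant $\beta$ and a jumping measure $\nu$.

Li \cite{L25} connected the two theories by a time change. Place the states of the chain on the half-line in natural scale, with $\infty$ at the origin, and integrate the local times of a Feller's Brownian motion against the speed measure. By \cite[Theorems 4.2 and 5.1]{L25}, this clock produces the birth-death process with
\begin{equation}\label{eq:dict}
\gamma=p_1,\qquad \beta=2p_2,\qquad \nu_n=\fp_n,
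\end{equation}
where $(\fp_n)$ is obtained by distributing $p_4$ among neighbouring states.

These theorems are proved under the standing assumption of \cite[\S4]{L25} that $\infty$ is \emph{regular}, so that the speed measure is finite. At an \emph{exit} boundary there are still infinitely many birth-death processes, but the speed measure is infinite and the clock may blow up. Processes that sojourn at $\infty$ are also left out. More generally, one would like to know exactly which processes can be reached from Feller's Brownian motions by time change. The goal of this paper is to answer this question for arbitrary speed measures and any finite number of boundary points.

Our first result, Theorem~\ref{thm:half}, describes all time changes on the half-line. We encode reflection and jumps in the single concave function
\begin{equation}\label{eq:h}
h(y):=2p_2+2\int_{(0,\infty)}(x\wedge y)\,p_4(\dd x),\qquad y>0.
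\end{equation}
The clock with speed measure $m$ is finite if $y+h(y)$ is $m$-integrable near $0$. Otherwise it explodes at the first visit to $0$. In the finite case the time-changed process has the It\^o--McKean resolvent, with Lebesgue measure replaced by $m$ and with a sojourn coefficient that can be chosen freely. It depends on $(p_2,p_4)$ only through the restriction of $h$ to the support of $m$. The rule \eqref{eq:dict} is linear interpolation of $h$.

Our main result, Theorem~\ref{thm:main}, is the converse. Consider a minimal quasidiffusion on a finite union of intervals, and any Markov extension of it. The extension may reflect, sojourn, die, jump to the interior or to other ends, and glue ends together. We prove that it is a time-changed Feller's Brownian motion, on the metric graph given by the gluing, \emph{if and only if it does not enter from infinity}. For birth-death processes on $\bN$ this obstruction never occurs, and \eqref{eq:dict} holds at exit boundaries as well (Corollary~\ref{cor:N}). On $\bZ$ it occurs for exactly one combination of boundary types (Corollary~\ref{cor:Z}). With infinitely many intervals the theorem fails, even if their total length is finite (Remark~\ref{rem:inf}).

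Besides \cite{L25}, the closest earlier work is that of Yano \cite{Y08}. For a fully supported speed measure on the half-line, he constructs the jumping-in diffusions by time-changing Brownian excursions and piecing them together. In that setting our integral test is the existence condition of Feller and It\^o recorded in \cite[Theorem 2.1]{Y08}. Non-local boundary conditions for generalized differential operators were studied analytically in \cite{LPS}, bilateral birth-death processes in \cite{P63}, and chains with finitely many exits in \cite{C63}. Werner \cite{W18} characterized and constructed Feller's Brownian motions on finite metric graphs. Recent papers treat the local times \cite{FR26} and the random walk approximations \cite{LW26} of Feller's Brownian motion. To our knowledge, the converse with several ends and its exact obstruction are new.

The proofs work with resolvents and use no case distinction on $p_4$. Describing an extension by excessive measures of the minimal process is a classical idea, for which we follow the resolvent approach of Rogers \cite{R83}. In natural scale these measures have concave densities. One identity, \eqref{eq:green}, shows that the densities are unchanged by a time change. To go back from an extension to a Brownian motion we approximate by processes that restart at the boundary, an idea of Wang that is also used in \cite{L25}. The new point there is an exact matrix identity, \eqref{eq:exact}, which lets us pass to the limit without knowing how the ends communicate.

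We write $\lambda$ for Lebesgue measure, $\partial$ for the cemetery and $\zeta$ for the lifetime. Functions vanish at $\partial$, and $0\cdot\infty=0$. A PCAF is a positive continuous additive functional that is finite on $[0,\zeta)$. Processes with the same resolvent are identified.

\section{Quasidiffusions and birth-death processes}

\subsection{Minimal quasidiffusions}

Throughout, $I$ is a disjoint union of finitely many intervals, each a copy of some $(0,r)$ with $0<r\le\infty$. Their endpoints are the \emph{ends} of $I$, and $\partial I$ is the set of finite ends. Concavity on $I$ means concavity on each interval.

Let $W$ be a Brownian motion started in $I$, and let $\tau<\infty$ be its hitting time of $\partial I$. Let $L^y$ be its local time, normalized as an occupation density with respect to $\lambda$. For a Radon measure $\eta$ on $I$ and $b\in\partial I$, put $A^\eta_t:=\int L^y_t\,\eta(\dd y)$ and
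\[
g^\eta(x,y):=\bE_x\int_0^\tau e^{-A^\eta_t}\dd L^y_t,\qquad
u^\eta_b(x):=\bE_x\big(e^{-A^\eta_\tau};W_\tau=b\big).
\]
For a measure $\phi$ let $G^\eta\phi:=\int g^\eta(\cdot,y)\,\phi(\dd y)$. When $\eta=0$ we write $g$, $H_b$ and $G$.

The following facts are classical; see \cite{IM74,KW82} and \cite[Chapter II]{BS02}. The kernel $g^\eta$ is symmetric and continuous, and $g(x,y)=2(x\wedge y)(1-(x\vee y)/r)$ on an interval $(0,r)$. A finite end $b$ is \emph{$\eta$-accessible} if $|y-b|$ is $\eta$-integrable near $b$. If it is not, then $A^\eta_\tau=\infty$ a.s.\ on $\{W_\tau=b\}$, and $u_b^\eta=0$. If it is, then $A^\eta_\tau<\infty$ a.s.\ on that event. In this case $u^\eta_b$ is, on the interval of $b$, a positive convex solution of $u''=2u\eta$ that decreases away from $b$, with $u(b)=1$. At an accessible end $a$ we set $G^\eta\phi(a)=0$ and $u^\eta_b(a)=\delta_{ab}$.

For $\eta'\le\eta$ and $\xi:=\eta-\eta'$, the Markov property gives
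\begin{align}
G^{\eta'}\phi&=G^\eta\phi+G^\eta\big((G^{\eta'}\phi)\xi\big)=G^\eta\phi+G^{\eta'}\big((G^{\eta}\phi)\xi\big),\label{eq:res}\\
u_b^{\eta'}&=u^\eta_b+G^\eta(u^{\eta'}_b\xi)=u_b^\eta+G^{\eta'}(u^\eta_b\xi),\label{eq:u}\\
1&=G^\eta\eta+\textstyle\sum_{b\in\partial I}u^\eta_b.\label{eq:one}
\end{align}
The last equality in \eqref{eq:u} requires $b$ to be $\eta$-accessible.

The \emph{minimal quasidiffusion} with speed measure $m$ is the time change of $(W_t)_{t<\tau}$ by $A^m$. It lives on the support $E$ of $m$ in $I$, and its resolvent is $R^{\min}_\alpha f=G^{\alpha m}(fm)$. For $f\in C_c(I)$ we have $\alpha R^{\min}_\alpha f\to f$ pointwise on $E$ as $\alpha\to\infty$. The components of $I\setminus E$ are called \emph{gaps}.

A concave function $h\ge0$ on $I$ is \emph{sublinear} if $h(y)=o(y)$ along every infinite end. Such a function has the Riesz representation
\begin{equation}\label{eq:riesz}
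h=G\pi+\textstyle\sum_{b\in\partial I}h(b)H_b,\qquad \pi:=-\tfrac12h''.
\end{equation}
For any concave $h\geq0$ define
\[
N^\eta h:=h-G^\eta(h\eta).
\]
Given $B\subset\partial I$, we treat $u^\eta=(u^\eta_b)_{b\in B}$ and $H=(H_b)_{b\in B}$ as rows, and a family $h=(h_a)_{a\in B}$ as a column. Thus
\[
K^\eta:=\int h\,u^\eta\,\dd\eta
\]
is a $B\times B$ matrix. Likewise, if $\kappa$ is a column of measures, $\kappa(u)$ is the matrix $(\int u_b\,\dd\kappa_a)$.

\begin{lemma}\label{lem:N}
Let $\eta'\le\eta$ and $\xi=\eta-\eta'$, and let $h\geq 0$ be concave, or a column of such functions.
\begin{itemize}
\item[(1)] We have $0\le N^\eta h\le N^{\eta'}h\le h$ and $N^{\eta'}h-N^\eta h=G^\eta((N^{\eta'}h)\xi)$.
\item[(2)] If $h$ is sublinear, then $N^\eta h=G^\eta\pi+\sum_{b\in\partial I}h(b)u^\eta_b$. If, in addition, all finite ends are $\eta$-accessible, then $h=N^\eta h+G((N^\eta h)\eta)$.
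\item[(3)] Suppose that the ends in $B$ are $\eta$-accessible and that $h$ is $\eta$-integrable near them. Then $K^\eta$ is finite and $K^\eta-K^{\eta'}=\int (N^{\eta'}h)\,u^\eta\,\dd\xi$. Moreover, if $v\in\bR^B$, $\int N^{\eta'}h\,\dd\phi<\infty$ and $F=G^\eta\phi+u^\eta v$, then
\begin{equation}\label{eq:green}
\int F\,N^{\eta'}h\,\dd\xi=\int(N^{\eta'}h-N^\eta h)\,\dd\phi+(K^\eta-K^{\eta'})v.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Statement (2) follows by applying \eqref{eq:res} and \eqref{eq:u}, with $\eta'=0$, to the terms of \eqref{eq:riesz}.

Every concave $h\ge0$ is an increasing limit of bounded concave functions. Hence (2) gives $G^\eta(h\eta)\le h$ in general. By \eqref{eq:res},
\[
G^\eta((N^{\eta'}h)\xi)=G^\eta(h\xi)-\big(G^{\eta'}(h\eta')-G^\eta(h\eta')\big)=N^{\eta'}h-N^\eta h,
\]
which proves (1).

For (3), choose the coordinate in which $b=0$, and fix $z\in(0,r)$. As $u=u_b^\eta$ is convex and non-increasing, integration by parts gives
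\[
2\int_{(z,r)}yu\,\dd\eta\le u(z)+z|u'(z+)|.
\]
Since $h(y)\le h(z)y/z$ for $y\ge z$, the matrix $K^\eta$ is finite. Next, $h=N^{\eta'}h+G^{\eta'}(h\eta')$, so symmetry and \eqref{eq:u} yield
\[
\int hu^\eta\,\dd\xi=\int(N^{\eta'}h)u^\eta\,\dd\xi+\int h(u^{\eta'}-u^\eta)\,\dd\eta'.
\]
Adding $\int hu^\eta\,\dd\eta'$ gives the formula for $K^\eta-K^{\eta'}$. This formula, (1) and symmetry give \eqref{eq:green}.
\end{proof}

\begin{lemma}\label{lem:resolvent}
Let $B$ be a set of $m$-accessible ends, and let $\Gamma,S$ be $B\times B$ matrices. Let $h$ be a column of non-negative concave functions that are $m$-integrable near $B$. Suppose that, for every $\alpha>0$, the matrix $M_\alpha:=\Gamma+\alpha S+K^{\alpha m}$ is invertible and
\begin{equation}\label{eq:general}
R_\alpha f:=G^{\alpha m}(fm)+u^{\alpha m}M_\alpha^{-1}\Big(\int f\,N^{\alpha m}h\,\dd m+Sf|_B\Big)
\end{equation}
is a positive kernel on $I\cup B$ with $\alpha R_\alpha1\le1$. Then $(R_\alpha)$ is a resolvent.
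\end{lemma}

\begin{proof}
Let $\alpha'<\alpha$, let $f\ge0$ be bounded, and put $F=R_\alpha f$ and $v=F|_B$. By \eqref{eq:green},
\begin{align*}
M_{\alpha'}v+(\alpha-\alpha')\Big(\int FN^{\alpha'm}h\,\dd m+Sv\Big)
&=M_\alpha v+\int f(N^{\alpha'm}h-N^{\alpha m}h)\,\dd m\\
&=\int fN^{\alpha'm}h\,\dd m+Sf|_B.
\end{align*}
Thus $R_\alpha f+(\alpha-\alpha')R_{\alpha'}R_\alpha f=R_{\alpha'}f$ on $B$. By \eqref{eq:res} and \eqref{eq:u} this also holds on $I$. Iteration gives $R_{\alpha'}=\sum_{k\ge0}(\alpha-\alpha')^kR_\alpha^{k+1}$, so the kernels commute.
\end{proof}

\subsection{Extensions and their boundary data}

Fix a Radon measure $m$ on $I$ with support $E$, and let $B$ be the set of all $m$-accessible ends.

\begin{definition}\label{def:ext}
An \emph{$m$-extension} is a sub-Markov resolvent $(R_\alpha)_{\alpha>0}$ of kernels on $E\cup B$ such that, for all bounded Borel $f$,
\begin{equation}\label{eq:ext}
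R_\alpha f=R^{\min}_\alpha f+u^{\alpha m}\,R_\alpha f|_B .
\end{equation}
\end{definition}

This is Dynkin's formula for a process that follows the minimal quasidiffusion until it arrives at an end, and then starts afresh from that end. No Feller property or normality is assumed. Like any sub-Markov resolvent, an extension is determined by $R_1$.

Let $\kappa_\alpha$ be the column of measures $R_\alpha(a,\cdot)|_E$, $a\in B$, and let $S_\alpha:=(R_\alpha(a,\{b\}))_{a,b\in B}$. Put
\[
\kappa:=\kappa_1,\qquad S:=S_1,\qquad \Gamma:=\Id-S-\kappa(H).
\]

\begin{proposition}\label{prop:data}
As $\theta\uparrow\infty$, the columns $h^\theta:=G\kappa+(\theta-1)G^{\theta m}\kappa$, $\theta\geq1$, increase to a column $h$ of finite non-negative concave functions. These functions are affine on each gap, constant on each unbounded gap, and $m$-integrable near $B$. Moreover,
\begin{equation}\label{eq:data}
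N^mh=h-G\kappa,\qquad \kappa=(N^mh)\,m,\qquad \Gamma+S+K^m=\Id .
\end{equation}
\end{proposition}

\begin{proof}
Evaluate $R_1=R_\theta+(\theta-1)R_1R_\theta$ on $B$ and insert \eqref{eq:ext}. With the non-negative matrix $C_\theta:=\Id+(\theta-1)(S+\kappa(u^{\theta m}))$ we obtain
\begin{equation}\label{eq:C}
C_\theta S_\theta=S,\qquad C_\theta\kappa_\theta=\kappa-(\theta-1)(G^{\theta m}\kappa)\,m=:n_\theta .
\end{equation}
In particular, $n_\theta$ is a column of finite positive measures on $E$. By \eqref{eq:res},
\begin{equation}\label{eq:htheta}
h^\theta=\theta\,Gn_\theta,\qquad h^{\theta'}-h^\theta=(\theta'-\theta)\,G^{\theta'm}n_\theta\ge0\quad(\theta'>\theta).
\end{equation}
So $h^\theta$ is concave, has the stated form on gaps, and increases with $\theta$. It vanishes on intervals that miss $E$.

For $f\in C_c(I)$ we have
\[
\int f(h^\theta-G\kappa)\,\dd m=\kappa\big((\theta-1)R^{\min}_\theta f\big)\longrightarrow\kappa(f).
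\]
Hence the limit $h$ satisfies $hm=\kappa+(G\kappa)m$. A non-negative concave function on an interval is finite everywhere if it is finite somewhere, so $h$ is finite. Since $G\kappa_a(y)\le2\kappa_a(E)|y-b|$ near $b\in B$, it is also $m$-integrable near $B$.

Finally, \eqref{eq:res} gives $G^m(hm)=G\kappa$, and \eqref{eq:u} gives $K^m=\kappa(u^m+G(u^mm))=\kappa(H)$. This proves \eqref{eq:data}.
\end{proof}

\begin{definition}\label{def:enter}
We call $(\Gamma,S,h)$ the \emph{boundary data} of the extension. The extension \emph{enters from infinity} if some $h_a$ is not sublinear.
\end{definition}

Because $\kappa$ is finite, $G\kappa(y)=o(y)$ along every infinite end. So entering from infinity means that, for some $a\in B$, the density $N^mh_a$ of $R_1(a,\cdot)$ grows linearly along an infinite end. Then $E$ is unbounded there, by Proposition~\ref{prop:data}, and $\int^\infty y\,m(\dd y)<\infty$, since $\kappa$ is finite. An infinite end with these two properties is an \emph{entrance} in Feller's classification. In particular, if there is no entrance end, then no extension enters from infinity.

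\subsection{$Q$-processes as extensions}\label{sec:Q}

Let $Q=(q_{ij})$ be a conservative birth-death matrix on $\bN$ or $\bZ$, with positive rates between neighbours. A \emph{$Q$-process} is a standard sub-Markov transition matrix whose derivative at $0$ is $Q$. The speed $\mu$ and the scale $c$ are defined by
\[
\mu_0=1,\quad \mu_kq_{k,k+1}=\mu_{k+1}q_{k+1,k},\qquad c_0=0,\quad c_{k+1}-c_k=(2\mu_kq_{k,k+1})^{-1}.
\]
If the scale is unbounded in every available direction, the chain is recurrent and the $Q$-process is unique. It is then a time change of reflecting or ordinary Brownian motion \cite{St63}, and we set this classical case aside.

On $\bN$ we take $I=(0,\infty)$ and place the state $n$ at $\hat c_n:=c_\infty-c_n$. On $\bZ$ we place it at $c_n$ in $I=(c_{-\infty},c_\infty)$, translated and reflected to have the form $(0,r)$. In both cases $m$ gives mass $\mu_n$ to the state $n$, and the minimal quasidiffusion is the minimal $Q$-process.

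\begin{lemma}\label{lem:Q}
The resolvents of $Q$-processes are exactly the restrictions to $E$ of the $m$-extensions that give no mass to $B$.
\end{lemma}

\begin{proof}
Let $\Psi_\alpha$ be the resolvent of a $Q$-process and let $f$ be bounded. By the backward equation, $F:=\Psi_\alpha f-R^{\min}_\alpha f$ is a bounded solution of $QF=\alpha F$. Extend $F$ affinely across bounded gaps and as a constant on an unbounded one. Then $F''=2\alpha Fm$. So $F$ has a limit at each accessible end, and $e^{-\alpha A^m_t}F(W_t)$, $t<\tau$, is a bounded local martingale. Therefore $F=u^{\alpha m}F|_B$.

Since $R_\alpha^{\min}f$ tends to $0$ at $B$, we may define $R_\alpha f(b):=\lim_{x\to b}\Psi_\alpha f(x)=F(b)$. This functional of $f$ is positive. It is countably additive because the functions $u_b^{\alpha m}$ are linearly independent on $E$. The resolvent equation and the sub-Markov bound pass to the limit $x\to b$.

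Conversely, let $R$ be an extension that gives no mass to $B$. The minimal chain needs more than two holding times to reach an end, so $\alpha u_b^{\alpha m}(i)\to0$ as $\alpha\to\infty$. Hence \eqref{eq:ext} gives $\alpha(\alpha R_\alpha(i,\{j\})-\delta_{ij})\to q_{ij}$. This is the usual criterion for the resolvent of a $Q$-process; see \cite{WY92}.
\end{proof}

We call the extensions that do charge $B$ \emph{generalized $Q$-processes}. On $\bN$ these are the processes with sojourn at $\infty$ considered in \cite{F59}.

For a matrix on $\bN$ put
\[
\ft_k:=\sum_{n}\mu_n(\hat c_k\wedge\hat c_n)=\sum_{j\ge k}(c_{j+1}-c_j)\sum_{i\le j}\mu_i .
\]
The boundary is accessible if and only if $\ft_0<\infty$. It is then \emph{regular} if $\sum\mu_n<\infty$, and an \emph{exit} otherwise. Write $u_\alpha=u_0^{\alpha m}$, and let $\Phi_{ij}(\alpha)$ be the minimal resolvent matrix. As in \cite[\S7.6]{WY92} and \cite[\S2.2]{L25}, a $Q$-process has \emph{parameters $(\gamma,\beta,\nu)$} if its resolvent matrix is
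\begin{equation}\label{eq:yang}
\Phi_{ij}(\alpha)+u_\alpha(i)\,\frac{\sum_k\nu_k\Phi_{kj}(\alpha)+\beta\mu_ju_\alpha(j)}{\gamma+\sum_k\nu_k(1-u_\alpha(k))+\alpha\beta\sum_k\mu_ku_\alpha(k)} .
\end{equation}
Here and below, $0/0:=0$.

\section{Feller's Brownian motions}

\subsection{Resolvents}

A Feller's Brownian motion on $[0,\infty)$ is a Feller process whose part on $(0,\infty)$ is killed Brownian motion. By \cite{F52,IM63} (see also \cite[\S3.1]{L25}), these processes correspond to the quadruples $(p_1,p_2,p_3,p_4)$, taken up to a positive factor, that satisfy three conditions: $p_1,p_2,p_3\ge0$; $\int(1\wedge x)\,p_4(\dd x)<\infty$; and $p_4$ is infinite if $p_2=p_3=0$. By \cite[\S15]{IM63}, the resolvent satisfies
\begin{equation}\label{eq:IM}
U_\alpha f(0)=\frac{p_3f(0)+2p_2\int_0^\infty e^{-\sqrt{2\alpha}y}f(y)\,\dd y+\int G^{\alpha\lambda}(f\lambda)\,\dd p_4}{p_1+\alpha p_3+\sqrt{2\alpha}\,p_2+\int(1-e^{-\sqrt{2\alpha}x})\,p_4(\dd x)} .
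\end{equation}

By \eqref{eq:riesz}, formula \eqref{eq:h} is a bijection between the pairs $(p_2,p_4)$ and the sublinear concave functions $h\ge0$ on $(0,\infty)$. If $0$ is $\eta$-accessible, then Lemma~\ref{lem:N}(2), \eqref{eq:u} and \eqref{eq:one} give
\begin{equation}\label{eq:halfN}
\begin{gathered}
N^\eta h=2p_2u_0^\eta+G^\eta p_4,\\
K^\eta=\int N^\eta h\,\dd\eta=2p_2\int u_0^\eta\,\dd\eta+\int(1-u_0^\eta)\,\dd p_4 .
\end{gathered}
\end{equation}
Thus \eqref{eq:IM} is the case $m=\lambda$, $\Gamma=p_1$, $S=p_3$ of \eqref{eq:general}.

For general $I$, choose $B\subset\partial I$ and an equivalence relation on $B$. The quotient $J$ of $I\cup B$ is a locally compact metric graph, whose \emph{vertices} are the classes of $B$. Its point at infinity serves as $\partial$, so the ends outside $B$ are identified with $\partial$. Functions on $J$ are also regarded as functions on $I\cup B$.

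\begin{definition}\label{def:FBM}
A \emph{Feller's Brownian motion on $J$} is a Ray process $Y$ on $J\cup\{\partial\}$, with trap $\partial$, that has the following two properties. Its paths are c\`adl\`ag in $J$ on $[0,\zeta)$. From each $x\in I$ it is a Brownian motion until the time $\tau$ at which it approaches $\partial I$.

We say that $Y$ has \emph{boundary data} $(\Gamma,S,h)$ if $h$ is sublinear, each matrix
\[
M_\alpha:=\Gamma+\alpha S+K^{\alpha\lambda}
\]
is invertible, and the resolvent $U_\alpha$ of $Y$ is given by \eqref{eq:general} with $m=\lambda$.
\end{definition}

A vertex is allowed to be a branching point, from which $Y$ jumps at once, as in the special cases of \cite[\S6]{IM63}. We refer to \cite[\S9]{S88} for Ray processes. Since $\tau$ is predictable, the process after $\tau$ has the law $\bP_{Y_{\tau-}}$ given the strict past. A Feller's Brownian motion on $[0,\infty)$ has boundary data $(p_1,p_3,h)$, and it has no branching point.

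\subsection{Local times}

\begin{lemma}\label{lem:LT}
Let $Y$ be a Feller's Brownian motion on $J$. It has local times $L^y_t$, $y\in I$, which are jointly continuous occupation densities with respect to $\lambda$. The function $y\mapsto\bE_x\int_0^\infty e^{-\alpha t}\dd L^y_t$ is a continuous density of $U_\alpha(x,\cdot)$ on $I$. For each PCAF $A$ there is a unique Radon measure $m$ on $I$ such that
\[
\int_0^t1_I(Y_s)\,\dd A_s=A^m_t:=\int L^y_t\,m(\dd y).
\]
\end{lemma}

\begin{proof}
Take a compact set $K$ contained in an open set $O\Subset I$. Let $\sigma_1$ be the first entrance into $K$, let $\sigma_j'$ be the first exit from $O$ after $\sigma_j$, and let $\sigma_{j+1}$ be the next entrance into $K$. On each $[\sigma_j,\sigma'_j]$ the process is a Brownian motion. Since $\sup_{z\in K}\bE_ze^{-\alpha\sigma_1'}<1$, we have $\sum_j\bE_xe^{-\alpha\sigma_j}<\infty$.

For $y$ in the interior of $K$, let $L^y$ be the sum of the Brownian local times of these pieces. The sum is locally finite and is an occupation density, so it does not depend on $K$ or $O$. Its $\alpha$-potential is continuous in $y$ by dominated convergence.

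Before $\tau$, the functional $A$ is a PCAF of killed Brownian motion. It therefore equals $A^m$ there for a unique Radon measure $m$ \cite[Chapter II]{BS02}. The strong Markov property extends this equality to all the pieces.
\end{proof}

We call $m$ the \emph{Revuz measure of $A$ on $I$}. The normalization of $L^y$ agrees with that of \cite{L25}.

On $[0,\infty)$ there is also a local time $\ell$ at $0$ \cite[\S14]{IM63}. Every PCAF carried by $\{0\}$ is a multiple of $\ell$ \cite[V.3.13]{BG68}. We normalize it by $\bE_0\int_0^\infty e^{-t}\dd\ell_t=1/M_1$. Then
\begin{equation}\label{eq:ell}
M_\varepsilon\,\bE_0\int_0^\infty e^{-\varepsilon t}\dd\ell_t=1,\qquad 0<\varepsilon\le1.
\end{equation}
Indeed, the $1$-potential of $\ell$ is $u_0^\lambda/M_1$. By the resolvent equation, the left side of \eqref{eq:ell} therefore equals
\[
M_1^{-1}\Big(M_\varepsilon+(1-\varepsilon)\Big(p_3+\int u_0^\lambda N^{\varepsilon\lambda}h\,\dd\lambda\Big)\Big),
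\]
and this is $1$ by Lemma~\ref{lem:N}(3).

\section{Time-changed Feller's Brownian motions are extensions}

For a PCAF $A$ of $Y$, the time-changed process is $\check Y_t:=Y_{T_t}$, where $T_t:=\inf\{s:A_s>t\}$ and $Y_\infty:=\partial$. Its resolvent is
\[
\check R_\alpha f(x)=\bE_x\int_0^\infty e^{-\alpha A_t}f(Y_t)\,\dd A_t .
\]

\subsection{Time change preserves the boundary data}

\begin{proposition}\label{prop:inv}
Let $Y$ be a Feller's Brownian motion on $J$ with boundary data $(\Gamma,S,h)$. Let $m$ be a Radon measure on $I$ such that the ends in $B$ are $m$-accessible and $h$ is $m$-integrable near them. Let $D$ be a PCAF carried by the vertices, and let $\Sigma$ be a matrix such that, for all bounded $f$ on $J$,
\[
M_\varepsilon\Big(\bE_a\int_0^\infty e^{-\varepsilon t}f(Y_t)\,\dd D_t\Big)_{a\in B}=\Sigma f|_B,\qquad 0<\varepsilon\le1.
\]
Then $A:=A^m+D$ is a PCAF. For $\alpha>0$ and $0\le\varepsilon\le1$, put $\eta:=\varepsilon\lambda+\alpha m$ and
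\[
Vf(x):=\bE_x\int_0^\infty e^{-\varepsilon t-\alpha A_t}f(Y_t)\,\dd A_t .
\]
For every bounded Borel $f\ge0$ with compact support in $J$,
\begin{gather}
Vf=G^\eta(fm)+u^\eta\,Vf|_B,\label{eq:V1}\\
(\Gamma+\varepsilon S+\alpha\Sigma+K^\eta)\,Vf|_B=\int f\,N^\eta h\,\dd m+\Sigma f|_B.\label{eq:V2}
\end{gather}
\end{proposition}

\begin{proof}
First let $\varepsilon>0$. Write $V_0$ for the operator $V$ with $\alpha=0$, and put $k(x,y):=\bE_x\int_0^\infty e^{-\varepsilon t}\dd L^y_t$. By Lemma~\ref{lem:LT} and \eqref{eq:general},
\[
M_\varepsilon\,k(\cdot,y)|_B=N^{\varepsilon\lambda}h(y),\qquad y\in I.
\]
Hence $k(a,\cdot)\le C\sum_bh_b$ for $a\in B$, with a constant $C$. For $x\in I$ we have $k(x,y)\le g(x,y)+\max_ak(a,y)$. The assumptions on $m$ now give $V_01_K<\infty$ for every compact $K\subset J$. For $t<\zeta$ the path on $[0,t]$ is relatively compact in $J$. Thus $A$ is finite on $[0,\zeta)$, and it is a PCAF. We also obtain
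\begin{equation}\label{eq:V0}
M_\varepsilon V_0\varphi|_B=\int\varphi\,N^{\varepsilon\lambda}h\,\dd m+\Sigma\varphi|_B
\end{equation}
for every $\varphi\ge0$ such that $V_0\varphi|_B$ is finite.

The Markov property at $\tau$ gives \eqref{eq:V1}, also when $\varepsilon=0$. From the identity $1-e^{-\alpha A_t}=\alpha\int_0^te^{-\alpha(A_t-A_s)}\dd A_s$ and the Markov property we get
\[
V_0f=Vf+\alpha V_0Vf .
\]
All terms are finite. Put $v:=Vf|_B$, restrict this equality to $B$, and multiply by $M_\varepsilon$. By \eqref{eq:V0},
\[
\int fN^{\varepsilon\lambda}h\,\dd m+\Sigma f|_B=M_\varepsilon v+\alpha\int Vf\,N^{\varepsilon\lambda}h\,\dd m+\alpha\Sigma v .
\]
By \eqref{eq:V1} and \eqref{eq:green} with $\eta'=\varepsilon\lambda$, the middle term on the right equals
\[
\int f(N^{\varepsilon\lambda}h-N^\eta h)\,\dd m+(K^\eta-K^{\varepsilon\lambda})v .
\]
Substituting gives \eqref{eq:V2} for $\varepsilon>0$.

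Now let $\varepsilon\downarrow0$. Then $Vf$ increases to its value at $\varepsilon=0$, which is at most $\|f\|_\infty/\alpha$. Since $h$ is sublinear, Lemma~\ref{lem:N}(2) gives $N^\eta h\uparrow N^{\alpha m}h$. By Lemma~\ref{lem:N}(3), the entries of $K^\eta-K^{\alpha m}$ lie between $0$ and
\[
\varepsilon\int h_a\,u_b^{\varepsilon\lambda}\,\dd\lambda .
\]
This tends to $0$, because $u_b^{\varepsilon\lambda}(y)\le e^{-\sqrt{2\varepsilon}|y-b|}$ and $h_a$ is sublinear. So \eqref{eq:V2} holds for $\varepsilon=0$ as well.
\end{proof}

\subsection{All time changes on the half-line}

\begin{theorem}\label{thm:half}
Let $Y$ be a Feller's Brownian motion on $[0,\infty)$ with parameters $(p_1,p_2,p_3,p_4)$, and let $h$ be given by \eqref{eq:h}. Let $m\neq0$ be a Radon measure on $(0,\infty)$, let $\varrho\ge0$, and put $A:=A^m+\varrho\ell$. Consider the condition
\begin{equation}\label{eq:test}
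\int_{(0,1]}(y+h(y))\,m(\dd y)<\infty .
\end{equation}
\begin{itemize}
\item[(1)] If \eqref{eq:test} holds, then $A$ is a PCAF. The resolvent of $\check Y$ is the $m$-extension given by
\begin{equation}\label{eq:formula}
\check R_\alpha f(0)=\frac{\varrho f(0)+2p_2\int u_\alpha f\,\dd m+\int G^{\alpha m}(fm)\,\dd p_4}{p_1+\alpha\varrho+2\alpha p_2\int u_\alpha\,\dd m+\int(1-u_\alpha)\,\dd p_4},
\end{equation}
where $u_\alpha:=u_0^{\alpha m}$.
\item[(2)] If \eqref{eq:test} fails, then $A_t=\infty$ for all $t>\tau$, $\bP_x$-a.s.\ for every $x>0$. Up to the explosion of the clock, the time-changed process is the minimal quasidiffusion.
\item[(3)] Every PCAF of $Y$ is either a multiple of $\ell$ or of the form in \textup{(1)}.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop:inv} with $D=\varrho\ell$ and $\varepsilon=0$. By \eqref{eq:ell} we have $\Sigma=\varrho$. Then \eqref{eq:V1} is \eqref{eq:ext}, and \eqref{eq:halfN} turns \eqref{eq:V2} into \eqref{eq:formula}. Monotone convergence removes the restriction on the support of $f$. The denominator vanishes only if $p_1=\varrho=0$ and $h=0$. In that case $0$ is a trap at which $A$ does not grow, so $\check R_\alpha f(0)=0$.

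(2) If $0$ is not $m$-accessible, then already $A_\tau=\infty$. Suppose that $0$ is accessible and $\int_{(0,1]}h\,\dd m=\infty$. Let $m_n$ be the restriction of $m$ to $[1/n,1]$, and put $\eta_n:=\lambda+m_n$. Apply Proposition~\ref{prop:inv} to $m_n$, with $D=0$, $\varepsilon=\alpha=1$ and $f=1_{[0,1]}$. Integration by parts and \eqref{eq:halfN} give
\[
\bE_0\int_0^\infty e^{-t-A^{m_n}_t}\dd t=1-Vf(0)=\frac{p_1+p_3+\int N^{\eta_n}h\,\dd\lambda}{p_1+p_3+K^{\eta_n}} .
\]
The numerator is at most $p_1+p_3+\int N^\lambda h\,\dd\lambda=M_1$. The denominator is at least
\[
u_0^{\lambda+m}(1)\int_{[1/n,1]}h\,\dd m,
\]
which tends to $\infty$. Hence $\bE_0\int_0^\infty e^{-t-A_t}\dd t=0$. So $A_t=\infty$ for all $t>0$, $\bP_0$-a.s., and the strong Markov property at $\tau$ proves (2).

(3) By Lemma~\ref{lem:LT}, a PCAF is the sum of some $A^m$ and a PCAF carried by $\{0\}$. The latter is a multiple of $\ell$. Since $\tau<\zeta$ a.s., part (2) shows that $m$ satisfies \eqref{eq:test}.
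\end{proof}

\subsection{Uniqueness of the parameters}

We can now say exactly what a time change forgets.

\begin{corollary}\label{cor:fibre}
Fix $m\ne0$ with support $E$. Two choices of $(Y,\varrho)$ satisfying \eqref{eq:test} give the same time-changed process if and only if one of the following holds:
\begin{itemize}
\item[(1)] their triples $(p_1,\varrho,h|_E)$ are proportional, with a positive factor;
\item[(2)] both have $\varrho=0$ and $h=0$, in which case both give the minimal process.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:V2}, the resolvent depends only on $(p_1,\varrho,h|_E)$ up to a factor. Suppose that $\varrho$ and $h$ do not both vanish, and put $M:=p_1+\varrho+K^m>0$. Then $\check R_1(0,\cdot)$ has mass $\varrho/M$ at $0$, and its restriction to $E$ is $\kappa=(N^mh)m/M$. Lemma~\ref{lem:N}(2) gives $\kappa+(G\kappa)m=hm/M$, and \eqref{eq:halfN} gives $1-\check R_11(0)=p_1/M$. Thus $\check R_1(0,\cdot)$ is non-zero and determines $(p_1,\varrho,h|_E)/M$.
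\end{proof}

\section{Extensions obtained by time change}

\subsection{Main result}

Let $R$ be an $m$-extension on $E\cup B$. We say that $R$ is a \emph{time-changed Feller's Brownian motion} if there are a quotient $J$ of $I\cup B$, a Feller's Brownian motion $Y$ on $J$, and a PCAF with Revuz measure $m$ on $I$, such that $R_\alpha f=\check R_\alpha f$ on $E\cup B$ for all $\alpha>0$ and all bounded Borel $f$ on $J$.

\begin{theorem}\label{thm:main}
Let $I$ be a finite union of intervals, and let $m$ be any Radon measure on $I$. An $m$-extension $R$ is a time-changed Feller's Brownian motion if and only if it does not enter from infinity. In that case the following hold, where $(\Gamma,S,h)$ are the boundary data of $R$.
\begin{itemize}
\item[(1)] One may obtain $J$ by identifying exactly those $a,b\in B$ for which $R_1(a,\cdot)=R_1(b,\cdot)$, choose $Y$ with the same boundary data $(\Gamma,S,h)$, and use the clock
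\[
A_t=A^m_t+\int_0^t1_B(Y_s)\,\dd s.
\]
\item[(2)] If $I=(0,\infty)$, $m\neq0$ and $B=\{0\}$, one may instead choose the Feller process on $[0,\infty)$ with parameters
\[
p_1=\Gamma,\qquad p_2=\tfrac12h(0),\qquad p_4=-\tfrac12h''
\]
and any $p_3>0$, and use the clock $A=A^m+S\ell$.
\end{itemize}
\end{theorem}

The proof is given in \S\ref{sec:proof}. We first draw the consequences for birth-death processes.

\subsection{Birth-death processes on $\bN$}

We keep the notation of \S\ref{sec:Q}. Let $\Lambda_n$ be the continuous function on $(0,\infty)$ that equals $1$ at $\hat c_n$, vanishes at the other states, is affine between consecutive states, and is constant on $[\hat c_0,\infty)$. The weights in \eqref{eq:dict} are $\fp_n:=\int\Lambda_n\,\dd p_4$.

\begin{corollary}\label{cor:N}
Let $Q$ be a birth-death matrix on $\bN$ with $c_\infty<\infty$.
\begin{itemize}
\item[(1)] For a Feller's Brownian motion $Y$ on $[0,\infty)$, the clock $A=\sum_n\mu_nL^{\hat c_n}$ is a PCAF if and only if
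\begin{equation}\label{eq:bdtest}
\ft_0+p_2\sum_n\mu_n+\sum_k\fp_k\ft_k<\infty .
\end{equation}
In that case $\check Y$ is the $Q$-process with parameters $\gamma=p_1$, $\beta=2p_2$, $\nu=\fp$. Otherwise the clock explodes at $\tau$ and yields the minimal $Q$-process.
\item[(2)] If $\infty$ is regular or an exit, then every $Q$-process and every generalized $Q$-process is the time change of a Feller's Brownian motion on $[0,\infty)$ by a PCAF $A+\varrho\ell$. The $Q$-processes are the cases with $\varrho=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $F\ge0$ is continuous, affine between consecutive states, and constant on $[\hat c_0,\infty)$. Then $F=\sum_nF(\hat c_n)\Lambda_n$, so
\[
\int F\,\dd p_4=\sum_n\fp_nF(\hat c_n).
\]
Taking $F(x)=x\wedge\hat c_n$ gives $\int h\,\dd m=2p_2\sum_n\mu_n+2\sum_k\fp_k\ft_k$. Also $\int y\,m(\dd y)=\ft_0$. Hence \eqref{eq:test} is equivalent to \eqref{eq:bdtest}. Taking $F=G^{\alpha m}(fm)$ and $F=1-u_\alpha$ turns \eqref{eq:formula}, with $\varrho=0$, into \eqref{eq:yang}. So (1) follows from Theorem~\ref{thm:half}.

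Since $E$ is bounded, no extension enters from infinity. Thus (2) follows from Lemma~\ref{lem:Q} and Theorem~\ref{thm:main}(2).
\end{proof}

If $\infty$ is regular, then $\ft_k\le\hat c_k\sum_n\mu_n$ and \eqref{eq:bdtest} always holds. We then recover \cite[Theorem 5.1 and Corollary 5.2]{L25}. At an exit, any reflection makes the clock explode, and so do jumps with $\sum_k\fp_k\ft_k=\infty$. For all other parameters, the It\^o--McKean construction of $Y$ followed by the time change is a pathwise construction of the chain.

If $\infty$ is inaccessible, the minimal process is the only $Q$-process. It is covered by (1) when $c_\infty<\infty$, and by \cite{St63} when $c_\infty=\infty$. Thus every birth-death process on $\bN$ is accounted for.

\subsection{Birth-death processes on $\bZ$}

\begin{corollary}\label{cor:Z}
Let $Q$ be a birth-death matrix on $\bZ$, placed in natural scale as in \S\ref{sec:Q}.
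\begin{itemize}
\item[(1)] Unless one end is accessible and the other is an entrance, every $Q$-process and every generalized $Q$-process is a time-changed Feller's Brownian motion on an interval or a circle.
\item[(2)] If one end is accessible and the other is an entrance, there is an honest $Q$-process that is not the time change of any Feller's Brownian motion on $[0,\infty)$ by any PCAF.
\end{itemize}
\end{corollary}

\begin{proof}
Entering from infinity requires both an accessible end and an entrance end. So (1) follows from Lemma~\ref{lem:Q} and Theorem~\ref{thm:main}.

In (2) we have $I=(0,\infty)$, the set $E$ is unbounded, and $\int y\,m(\dd y)<\infty$. Define $R_\alpha$ by \eqref{eq:general} with $\Gamma=S=0$ and $h(y)=y$. Since $hm$ is finite, symmetry and \eqref{eq:one} give
\[
\alpha\int N^{\alpha m}h\,\dd m=\alpha\int hu_0^{\alpha m}\,\dd m=K^{\alpha m}>0 .
\]
Hence $\alpha R_\alpha1=1$. By Lemmas~\ref{lem:resolvent} and~\ref{lem:Q}, this is the resolvent of an honest $Q$-process. Moreover $N^mh\ge h-G(hm)=y-o(y)$. So, for each $x\in E$, the $m$-density of $R_1(x,\cdot)$ grows at least linearly.

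Suppose that a PCAF produced this process. Its Revuz measure $m'$ on $I$ would be carried by $E$ and would charge every state. The holding rate at the state $n$ would be $-q_{nn}\mu_n/m'_n$, where $m_n'$ is the mass at that state. This forces $m'=m$, and the linear growth then contradicts Lemma~\ref{lem:nec} below.
\end{proof}

\begin{remark}\label{rem:inf}
In Theorem~\ref{thm:main}, finiteness of the number of intervals cannot be replaced by finiteness of their total length. For $n\ge1$ put $r_n:=2^{-n}$. Take two intervals of length $2r_n$, with mass $r_n^2$ at their midpoints $x_n$ and $x_n'$. The minimal quasidiffusion stays at either point for an exponential time of mean $r_n^3$.

Let $X$ have these holding times. From $x_n$ it jumps to $x'_n$. From $x_n'$ it jumps to $x_{n+1}$ with probability $r_n^2$, and to $x_n$ otherwise. It starts at $x_1$ and restarts there after each explosion. The numbers $Z_n$ of visits to $x_n$ before the first explosion are independent and geometric, with means $r_n^{-2}$. The explosion time therefore has mean $2\sum r_n<\infty$, and a.s.\ $Z_n\ge r_n^{-2}$ infinitely often.

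Suppose that $X$ were a time change of a strong Markov process $Y$ that is Brownian inside the intervals. Each visit of $X$ to $x_n$ requires a separate run of $Y$ from $x_n$ to the ends of its interval. The durations of these runs are i.i.d., with mean $r_n^2$ and variance $O(r_n^4)$. By Chebyshev's inequality and the Borel--Cantelli lemma, the first $r_n^{-2}$ runs last at least $1/2$ in total for all large $n$. So $Y$ would need infinite time to reach the first explosion of $X$, and it could not produce the restart.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Necessity}

\begin{lemma}\label{lem:nec}
Let $Y$ be a Feller's Brownian motion on $J$, and let $A$ be a PCAF with Revuz measure $m$ on $I$. Suppose that $m$ has unbounded support in an interval $(0,\infty)$ of $I$. Then, for every $x\in J$,
\[
\bE_x\int_0^\infty e^{-A_t}\dd L^y_t=o(y)\qquad\text{as $y\to\infty$ in that interval.}
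\]
\end{lemma}

\begin{proof}
Choose $z$ with $m((1,z))>0$. Let $\sigma_1$ be the first entrance into $[z,\infty)$, let $\sigma'_j$ be the first visit to $1$ after $\sigma_j$, and let $\sigma_{j+1}$ be the next entrance into $[z,\infty)$. These times do not accumulate. By right continuity, $Y_{\sigma_j}\in[z,\infty)$ on $\{\sigma_j<\infty\}$.

During each $[\sigma_j,\sigma'_j]$ the process performs a Brownian passage from $z$ to $1$. The Laplace transform at $1$ of the increment of $A$ over such a passage is a constant $q<1$. Hence $\bE_x(e^{-A_{\sigma_j}};\sigma_j<\infty)\le q^{j-1}$.

For $y>z$, the local time $L^y$ grows only during the intervals $[\sigma_j,\sigma_j']$. Therefore
\[
\frac1y\,\bE_x\int_0^\infty e^{-A_t}\dd L^y_t\le2\sum_j\bE_x\Big(e^{-A_{\sigma_j}}\frac{Y_{\sigma_j}\wedge y}{y};\ \sigma_j<\infty\Big).
\]
The right side tends to $0$ by dominated convergence.
\end{proof}

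Suppose that $R$ is a time-changed Feller's Brownian motion. For $a\in B$, the function in Lemma~\ref{lem:nec} with $x=a$ is an $m$-density of $\kappa_a$. So it equals $N^mh_a$ $m$-a.e. If $h_a$ were not sublinear along some infinite end, then $E$ would be unbounded there, and $N^mh_a(y)/y$ would have a positive limit. This contradicts the lemma, so $R$ does not enter from infinity.

For the rest of the proof, $R$ is an extension whose function $h$ is sublinear.

\subsection{Sufficiency on the half-line}

Here $H_0=1$, so $\Gamma=1-R_11(0)\ge0$. The parameters in Theorem~\ref{thm:main}(2) are therefore admissible, and their function \eqref{eq:h} is $h$. Condition \eqref{eq:test} holds by Proposition~\ref{prop:data}. By \eqref{eq:V2} with $\varepsilon=0$, $\alpha=1$ and $\Sigma=S$,
\[
(\Gamma+S+K^m)\,\check R_1f(0)=\int fN^mh\,\dd m+Sf(0).
\]
By \eqref{eq:data}, this says that $\check R_1f(0)=R_1f(0)$. Hence $\check R_1=R_1$, and the two resolvents coincide. This proves (2).

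\subsection{Sufficiency for several ends}

Now $\Gamma$ is a matrix with entries of both signs, and we must show that $(\Gamma,S,h)$ are the data of some Feller's Brownian motion. Throughout, $M_\alpha=\Gamma+\alpha S+K^{\alpha\lambda}$, and we use the notation of Proposition~\ref{prop:data} and its proof.

\emph{Step 1: existence of a positive solution.} Fix $\alpha>0$ and $f\in C_c(I\cup B)$ with $0\le f\le1$. We claim that the equation
\begin{equation}\label{eq:solve}
M_\alpha v=\int fN^{\alpha\lambda}h\,\dd\lambda+Sf|_B
\end{equation}
has a solution $v\in[0,1/\alpha]^B$.

Put $e:=u^{\alpha\lambda}$ and $F:=G^{\alpha\lambda}(f\lambda)$. For $\theta>\alpha\vee1$ define
\[
P_\theta:=\theta\kappa_\theta(e)+(\theta-\alpha)S_\theta .
\]
This matrix is non-negative. Its row sums are less than $1$, because $\sum_be_b<1$ on $I$ and $\theta R_\theta1\le1$. Hence
\begin{equation}\label{eq:doob}
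(\Id-P_\theta)v_\theta=\theta\kappa_\theta(F)+S_\theta f|_B
\end{equation}
has a unique solution $v_\theta$, and $v_\theta\ge0$. By \eqref{eq:one}, $\alpha F+\sum_be_b\le1$. Writing $\mathbf 1$ for the column of ones, we get
\[
\theta\kappa_\theta(F)+S_\theta f|_B+\alpha^{-1}P_\theta\mathbf 1\le\alpha^{-1}\theta R_\theta1|_B\le\alpha^{-1}\mathbf 1 .
\]
Therefore $v_\theta\le\alpha^{-1}\mathbf 1$.

We now multiply \eqref{eq:doob} by $C_\theta$. By \eqref{eq:u}, $\theta R^{\min}_\theta H=H-u^{\theta m}$. So \eqref{eq:C} gives
\[
\theta n_\theta(H)=\kappa(H)+(\theta-1)\kappa(u^{\theta m}),
\qquad\text{that is,}\qquad
C_\theta=\Gamma+\theta S+\theta n_\theta(H).
\]
Using \eqref{eq:C}, \eqref{eq:htheta} and $H-e=\alpha G(e\lambda)$, we obtain
\begin{equation}\label{eq:exact}
C_\theta(\Id-P_\theta)=\Gamma+\alpha S+\theta n_\theta(H-e)=\Gamma+\alpha S+\alpha\int h^\theta e\,\dd\lambda .
\end{equation}
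Also $\theta G^{\alpha\lambda}n_\theta=N^{\alpha\lambda}h^\theta$ by Lemma~\ref{lem:N}(2). Thus
\[
C_\theta\big(\theta\kappa_\theta(F)+S_\theta f|_B\big)=\int fN^{\alpha\lambda}h^\theta\,\dd\lambda+Sf|_B .
\]
So $v_\theta$ solves \eqref{eq:solve} with $h^\theta$ in place of $h$.

As $\theta\to\infty$, the matrix \eqref{eq:exact} tends to $M_\alpha$ by monotone convergence. The functions $N^{\alpha\lambda}h^\theta$ tend pointwise to $N^{\alpha\lambda}h$. They are dominated by $h$, which is bounded on the support of $f$. Hence every limit point of $v_\theta$ solves \eqref{eq:solve}.

\emph{Step 2: invertibility.} For a row vector $w$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $wS=0$ and $w\kappa=0$;
\item[(ii)] $wS=0$ and $wh=0$;
\item[(iii)] $wS=0$ and $wN^{\alpha\lambda}h=0$.
\end{itemize}
Indeed, (i) implies (ii) because $h^\theta$ is linear in $\kappa$, and (ii) implies (i) by \eqref{eq:data}. Clearly (ii) implies (iii). Since $h$ is sublinear, Lemma~\ref{lem:N}(2) shows that (iii) implies (ii). When these conditions hold, we have $w\Gamma=w$ and $wK^{\alpha\lambda}=0$, so
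\begin{equation}\label{eq:fix}
wM_\alpha=w .
\end{equation}

Suppose now that $wM_\alpha=0$. Since \eqref{eq:solve} is solvable for every $f$ as in Step~1, condition (iii) holds. Then $w=0$ by \eqref{eq:fix}. So $M_\alpha$ is invertible.

Define $U_\alpha$ by \eqref{eq:general} with $\lambda$ in place of $m$. By Step~1 and \eqref{eq:one}, it is a positive kernel with $\alpha U_\alpha1\le1$. By Lemma~\ref{lem:resolvent}, $(U_\alpha)$ is a resolvent on $I\cup B$.

\emph{Step 3: the graph.} For $a,b\in B$, let $d$ be the row vector $1_{\{a\}}-1_{\{b\}}$. We have $U_\alpha(a,\cdot)=U_\alpha(b,\cdot)$ exactly when $dM_\alpha^{-1}$ satisfies (iii). By \eqref{eq:fix}, this happens exactly when $d$ satisfies (i), which means $R_1(a,\cdot)=R_1(b,\cdot)$. Let $J$ be the quotient by this relation. Then $U_\alpha$ descends to $J$, and \eqref{eq:general} shows that it maps $C_0(J)$ into itself. The resolvent $R_\alpha=R_1+(1-\alpha)R_1R_\alpha$ descends to the quotient as well.

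\emph{Step 4: the process.} Extend $U_\alpha$ to a Markov resolvent on $J\cup\{\partial\}$ with trap $\partial$. For $0\le f\in C_0(J)$, the function $U_\alpha f$ is continuous and $\alpha$-supermedian. These functions separate distinct vertices by Step~3. They separate the points of $I\cup\{\partial\}$ because $\alpha U_\alpha f\to f$ there. Put $\psi:=\sum_{b\in B}u_b^\lambda$. By \eqref{eq:u},
\[
\theta U_{1+\theta}\psi\le\theta G^{(1+\theta)\lambda}(\psi\lambda)+\sum_{b\in B}u_b^{(1+\theta)\lambda}=\psi .
\]
So $\psi$ is a continuous $1$-supermedian function, and it equals $1$ exactly at the vertices. Thus continuous supermedian functions separate all points. By Ray's theorem \cite[\S9]{S88}, $(U_\alpha)$ is the resolvent of a Ray process $Y$.

Choose $f_0\in C_0(J)$ strictly positive. Then $\psi+U_1f_0$ vanishes only at $\partial$, and $e^{-t}(\psi+U_1f_0)(Y_t)$ is a c\`adl\`ag supermartingale. Hence $Y_{t-}\ne\partial$ for $t<\zeta$.

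It remains to check that $Y$ is Brownian in $I$. For $\varphi\in C_c^\infty(I)$ put $\varphi_\theta:=\theta U_\theta\varphi$. The process
\[
\varphi_\theta(Y_t)-\int_0^t\theta(\varphi_\theta-\varphi)(Y_s)\,\dd s
\]
is a martingale. As $\theta\to\infty$, we have $\varphi_\theta\to\varphi$ boundedly at non-branching points. These include all points of $I$ and all values taken by $Y$. Moreover,
\[
\theta(\varphi_\theta-\varphi)=\theta G^{\theta\lambda}(\tfrac12\varphi''\lambda)+\theta u^{\theta\lambda}\varphi_\theta|_B\longrightarrow\tfrac12\varphi''
\]
locally uniformly on $I$. Hence $\varphi(Y_t)-\frac12\int_0^t\varphi''(Y_s)\,\dd s$, stopped on leaving an open interval $O\Subset I$, is a martingale. Taking $0\le\varphi\le1$ with $\{\varphi=1\}=\overline O$ shows that the stopped process stays in $\overline O$. By uniqueness for the stopped martingale problem \cite[Theorem 4.6.1]{EK86}, it is a stopped Brownian motion. Letting $O$ increase, we conclude that $Y$ is a Feller's Brownian motion on $J$ with boundary data $(\Gamma,S,h)$.

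\emph{Step 5: the time change.} Put $D_t:=\int_0^t1_B(Y_s)\,\dd s$. By \eqref{eq:general}, it satisfies the hypothesis of Proposition~\ref{prop:inv} with $\Sigma=S$. The hypotheses on $m$ hold by Proposition~\ref{prop:data}. So $A=A^m+D$ is a PCAF. By \eqref{eq:V2} with $\varepsilon=0$ and $\alpha=1$, together with \eqref{eq:data},
\[
\check R_1f|_B=\kappa(f)+Sf|_B=R_1f|_B .
\]
By \eqref{eq:V1} and \eqref{eq:ext}, $\check R_1f=R_1f$ on $E\cup B$. Hence the two resolvents coincide, and the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
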